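# The Least Exposure Needed to Determine the Neutrino Mass Hierarchy with a Superbeam

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the least exposure with which a $\nu_\mu\to\nu_e$ experiment can determine the mass hierarchy for all values of $\delta_{CP}$. Exposure is measured by a quantity proportional to the detector mass times the energy of the decaying pions. From the exact three flavour evolution we derive an upper limit on the hierarchy $\chi^2$ per unit exposure. It holds for all baselines, spectra, polarities and density profiles, and for any combination of experiments. A resonant beam at the magic baseline, in matter of constant density, comes within a factor 1.13 of this limit for a 1% background, and within a factor 1.30 for every background above 0.1%. For a 1% background, any set of beams at 2540 km or less needs more than twice as much exposure. We also obtain a lower limit on the exposure for a background-free detector which identifies all three flavours.

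## I. Introduction

The three mixing angles and the magnitudes of both mass-squared differences have now been measured. A recent global fit prefers the normal hierarchy (NH) to the inverted hierarchy (IH) at a nominal $3.8\sigma$ [1]. Part of this preference comes from comparing the mass splittings measured in different experiments. Matter effects give an independent determination, which DUNE expects to make at $5\sigma$ with 100 kt-MW-yr [2].

The main obstacle to such a measurement is that a change of $\delta_{CP}$ can imitate a change of hierarchy. Three proposals to avoid this are:

- The magic baseline [3]. It has been studied near the resonance energy for superbeams [4] and beta beams [5].
- A baseline close to $10^4$ km, where the resonant conversion is complete [6].
- A baseline of 2540 km, where the $\delta_{CP}$ dependence vanishes for one hierarchy at a suitable energy [7, 8].

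Joglekar, Prakash, Raut and Uma Sankar [9] computed the exposure which the last proposal needs to determine the hierarchy independently of $\delta_{CP}$. In Ref. [7], 2540 km came out as the best of five baselines for a NuMI-like source.

These studies, and wider scans such as Ref. [10], compare selected configurations numerically. They cannot exclude that some other baseline, spectrum or combination does much better. In this paper we prove a limit which covers all of them, and show that it is nearly attained. To our knowledge no such limit has been given before. The configuration which nearly attains it is essentially that of Refs. [4, 5]. What is new is the limit, the proof of near optimality, and the proof that no beam at 2540 km can compete. We use no simulation. All numbers below are values of explicit formulae or maxima of elementary functions of one variable.

## II. Calculation

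We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, $\delta=\delta_{CP}$ and $\mathrm{sinc}\,y=(\sin y)/y$. The two hierarchies are compared at equal $|\Delta_{ee}|$, where $\Delta_{ee}=\Delta_{31}-s_{12}^2\Delta_{21}$ is the splitting measured at reactors [11]. With $\alpha=\Delta_{21}/|\Delta_{ee}|$, define

$$
\Delta=\frac{|\Delta_{ee}|L}{4E},\qquad \tau=\Delta\sin2\theta_{13},\qquad \omega=\alpha\Delta\sin2\theta_{12},\qquad \kappa=2\alpha\Delta\cos2\theta_{12}.
$$

Numerical statements use $\sin^22\theta_{13}=0.085$, $s_{12}^2=0.309$, $\alpha=0.030$ and, as in Ref. [9], $\theta_{23}=\pi/4$. Then $\tau=0.29155\,\Delta$, $\omega=0.0951\,\tau$ and $\kappa=0.0786\,\tau$.

**Evolution.** Let $x\in[0,1]$ be the fraction of the path travelled, and let $v(x)=\sqrt2G_Fn_e(x)L$. Rotating away $\theta_{23}$ and $\delta$ gives the usual propagation basis $|e\rangle,|2\rangle,|3\rangle$ [12]. In it, put

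$$
|n\rangle=s_{13}|e\rangle+c_{13}|3\rangle,\qquad |m\rangle=c_{13}|e\rangle-s_{13}|3\rangle .
$$

Let $h=\pm1$ for NH and IH, let $q=\pm1$ for neutrinos and anti-neutrinos, and let $\zeta=hq$. Up to an overall phase, the evolution is $i\,dS/dx=HS$ with

$$
H=H_0+q\kappa|2\rangle\langle2|+q\omega\big(|m\rangle\langle2|+|2\rangle\langle m|\big),\qquad
H_0=v(x)|e\rangle\langle e|+2\zeta\Delta|n\rangle\langle n| . \tag{1}
$$

For anti-neutrinos we have reversed the sign of this real Hamiltonian, which only conjugates $S$. The matrix $S$ does not depend on $\delta$, and for both polarities

$$
p\equiv P_{\mu e}/s_{23}^2=\big|e^{-i\delta}S_{e3}+\cot\theta_{23}\,S_{e2}\big|^2 . \tag{2}
$$

Equations (1) and (2) are exact. We need two estimates, both valid for any profile.

The first is the argument of Mandelstam and Tamm [13]. Write $|S_{kk}(x)|=\cos\vartheta$. The evolution equation bounds the rate of change of $|S_{kk}|$ by $\sin\vartheta$ times the norm of the off-diagonal part of row $k$ of $H$. So $|d\vartheta/dx|$ is at most this norm, which does not contain $v$. For $k=3$ the norm is $\Theta=(\tau^2+s_{13}^2\omega^2)^{1/2}$, and for $k=2$ it is $\omega$. Unitarity then gives

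$$
|S_{e3}|^2\le M\equiv\sin^2\min(\Theta,\pi/2),\qquad |S_{e2}|,\ |S_{23}|\le\omega . \tag{3}
$$

For the second, let $U(x',x)$ be the evolution under $H_0$ in the $(e,3)$ plane, and let $U=U(1,0)$. The last term of $H$ has norm $\omega$ and exchanges this plane with $|2\rangle$. Only even orders of its Dyson series contribute to $S_{e3}$, and only odd orders to $S_{e2}$. Hence

$$
|S_{e3}-U_{e3}|\le\cosh\omega-1,\qquad |S_{e2}+iq\omega I|\le\sinh\omega-\omega, \tag{4}
$$

where $I=\int_0^1\langle e|U(1,x)|m\rangle e^{-iq\kappa x}dx$.

For constant density, put $a=v/2$. The eigenvalues of $H_0$ in the plane are $\lambda_\pm=a+\zeta\Delta\pm\Omega_\zeta$, where $\Omega_\zeta^2=a^2+\Delta^2-2\zeta a\Delta\cos2\theta_{13}$. Expanding in its eigenvectors, we get

$$
U_{e3}=-i\zeta\tau e^{-i(a+\zeta\Delta)}\,\mathrm{sinc}\,\Omega_\zeta,\qquad
|I|\le\max_\pm\Big|\mathrm{sinc}\frac{\lambda_\pm-q\kappa}{2}\Big| . \tag{5}
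$$

**Event rates.** An experiment is any collection of cells $i$, each with its own baseline, energy, polarity and profile. Let $N_i$ be the number of signal events which cell $i$ would have for $P_{\mu e}=1$. We assume a background $bN_i$ which does not depend on the oscillation parameters. Our reference value is $b=1\%$, as in Ref. [7]. The mean count is $s_{23}^2N_i(p_i+\beta)$, where $\beta=b/s_{23}^2$.

Define

$$
f_1(y,y')=2\Big[y'-y+y\ln\frac{y}{y'}\Big],\qquad f_2(y,y')=(y-y')\ln\frac y{y'} .
$$

If NH is true, the usual Poisson sensitivity for the least favourable true and test phases is

$$
\chi^2_{\rm NH}=\min_{\delta,\delta'}\sum_i s_{23}^2N_i\,f_1\big(\beta+p_i^{\rm NH}(\delta),\ \beta+p_i^{\rm IH}(\delta')\big). \tag{6}
$$

Exchanging the arguments of $f_1$ gives $\chi^2_{\rm IH}$. The sensitivity guaranteed for either hierarchy is $\chi^2_{\rm both}=\min(\chi^2_{\rm NH},\chi^2_{\rm IH})$. Since $f_2$ is the average of $f_1$ over the two orders of its arguments, $\chi^2_{\rm both}$ is at most the expression (6) with $f_2$ in place of $f_1$.

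Both functions are convex and homogeneous of degree one, and therefore subadditive. So energy smearing, merging of bins and additional background can only lower $\chi^2$. The same is true of marginalization over further parameters. Our upper limits remain valid when these effects are included.

**Exposure.** We define the exposure as

$$
X=\sum_i s_{23}^2N_i\tau_i^2 . \tag{7}
$$

To see its meaning, consider one pion decay, with neutrino energy $E_0=29.8$ MeV in the rest frame. In a direction where the laboratory energy is $E$, the flux is $(E/E_0)^2/(4\pi L^2)$. For $N_T$ target nucleons and efficiency $\epsilon$,

$$
X=\frac{s_{23}^2\Delta_{ee}^2\sin^22\theta_{13}}{64\pi E_0^2}\;N_T\sum_{\rm decays}\epsilon\,\sigma_{CC}(E). \tag{8}
$$

The baseline has dropped out. A similar cancellation in the event rate was noted in Ref. [10].

On the beam axis $E=0.43E_\pi$, and off axis it is smaller. For $\epsilon\sigma_{CC}\propto E$, an on-axis experiment therefore has $X$ proportional to the detector mass times the total energy of the decaying pions. Thus $X$ is an idealized kt-MW-yr, and a comparison at equal $X$ includes the full $1/L^2$ loss of flux. It does not include the efficiency with which protons are turned into decaying pions. A unit of $X$ needs about twice as much pion energy for anti-neutrinos, because of their smaller cross section.

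## III. Results

We begin with the upper limit. For $k=1,2$, put $g_k(p)=f_k(\beta+p,\beta)$ and

$$
K_k=\sup_{\tau>0}\frac{g_k(Q(\tau))}{\tau^2},\qquad Q(\tau)=\min\big(s_{23}^{-2},\ M+2\omega^2\cot^2\theta_{23}\big). \tag{9}
$$

**Result 1.** *For any values of the oscillation parameters and any $b>0$, every experiment satisfies*

$$
\chi^2_{\rm NH},\ \chi^2_{\rm IH}\le K_1X,\qquad \chi^2_{\rm both}\le K_2X .
$$

*Proof.* A minimum over $\delta$ and $\delta'$ cannot exceed the average over independent uniform phases. This average can be bounded cell by cell.

Let $p$ and $p'$ be the values of (2) for the two hierarchies in one cell. By subadditivity, removing their common part $\min(p,p')$ cannot lower $f_k$. Also $f_1(y,y')\ge f_1(y',y)$ for $y\ge y'$, because $(y+y')\ln(y/y')\ge2(y-y')$. Therefore

$$
f_k(\beta+p,\beta+p')\le g_k(|p-p'|). \tag{10}
$$

Let $A=|S_{e3}|^2$ and $B=\cot^2\theta_{23}|S_{e2}|^2$. The quantity $p$ has mean $A+B$ and variance $2AB$. With primes for the other hierarchy,

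$$
\big\langle(p-p')^2\big\rangle=(A+B-A'-B')^2+2AB+2A'B' .
$$

By (3), $A,A'\in[0,M]$ and $B,B'\in[0,B_0]$, where $B_0=\omega^2\cot^2\theta_{23}$. The expression is convex in each variable separately, so it is largest at a corner of this box. The largest corner value is $(M+B_0)^2+2MB_0\le(M+2B_0)^2$. Since also $|p-p'|\le s_{23}^{-2}$, we have $\langle(p-p')^2\rangle\le Q^2$.

The derivatives

$$
g_1'=2\ln(1+p/\beta),\qquad g_2'=\ln(1+p/\beta)+\frac{p}{p+\beta}
$$

are concave and vanish at $p=0$. So $g_k'(p)/p$ decreases, and $g_k$ is an increasing concave function of $p^2$. Jensen's inequality gives

$$
\langle f_k\rangle\le g_k(Q)\le K_k\tau^2 . \tag{11}
$$

Multiplying by $s_{23}^2N_i$ and summing over cells completes the proof. ∎

For our parameter values,

$$
Q\le\min\big(2,\ \sin^2\min(\tau,\pi/2)+0.0183\,\tau^2\big).
$$

With $b=1\%$, the maxima in (9) lie near $\tau=0.87$ and $\tau=0.81$ respectively, and

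$$
K_1\le4.03,\qquad K_2\le2.721 . \tag{12}
$$

The proof shows what a nearly optimal experiment must do. One hierarchy must be at resonance, so that (3) is saturated. The other must give no signal, so that (10) is saturated. Finally, $\tau$ must be near the broad maximum in (9). All three conditions are met in constant density at

$$
v=2\pi,\qquad \Delta\cos2\theta_{13}=\pi,\qquad \tau=\tau_*=\pi\tan2\theta_{13}=0.9575 . \tag{13}
$$

This is the magic baseline, $L\approx7600$ km, at the resonance energy. For $|\Delta_{ee}|=2.5\times10^{-3}$ eV$^2$, that energy is about 7.3 GeV. The third condition holds only because of the measured value of $\theta_{13}$.

**Result 2.** *At the point (13), with $b=1\%$, a neutrino run gives*

$$
\chi^2_{\rm NH}\ge3.59X,\qquad \chi^2_{\rm IH}\ge1.23X .
$$

*An anti-neutrino run gives the same bounds with the hierarchies exchanged. Dividing $X$ equally between the two gives $\chi^2_{\rm both}\ge2.415X$. Each limit in Result 1 is thus attained within a factor 1.13. For every $b\ge0.1\%$, each is attained within a factor 1.30.*

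*Proof.* Here $\Delta=3.2843$, $\omega=0.09106$ and $\kappa=0.0753$. The two remainders in (4) are below 0.00415 and 0.00013. Equation (5) gives the following values.

| $\zeta$ | $\Omega_\zeta$ | $\lambda_+,\ \lambda_-$ | $\lvert U_{e3}\rvert$ | bound on $\lvert I\rvert$ |
|---|---|---|---|---|
| $+1$ | 0.9575 | 7.383, 5.468 | 0.8178 | 0.160 |
| $-1$ | 6.3557 | 6.213, −6.498 | 0.0109 | 0.048 |

Inserting these into (4) and (2), we obtain for every $\delta$

$$
p\ge0.638\quad(\zeta=+1),\qquad p\le0.0004\quad(\zeta=-1). \tag{14}
$$

The functions $f_k$ increase as their arguments move apart. For $\beta=0.02$, we divide $f_1(0.658,0.0204)$, $f_1(0.0204,0.658)$ and their average by $\tau_*^2=0.91685$. This gives the three stated coefficients.

For general $b$, write $g_k(p)=\beta G_k(z)$ with $z=p/\beta$. The logarithmic slopes $\gamma_k=zG_k'/G_k$ are given by

$$
\frac1{\gamma_1}=1+\frac1z-\frac1{\ln(1+z)},\qquad \gamma_2=1+\frac{z}{(1+z)\ln(1+z)} .
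$$

Both decrease from 2 to 1 as $z$ grows. Hence, for any $z$ and $z_0$,

$$
G_k(z)\le G_k(z_0)\,(z/z_0)^{\gamma_k(z_0)} . \tag{15}
$$

Let $p_*=\sin^2\tau_*=0.6687$ and $K_k^*=g_k(p_*)/\tau_*^2$. We compare both the limit and the attained value with $K_k^*$.

For the limit, take $z_0=p_*/\beta$ in (15). If $\beta\ge0.002$, the slope $\gamma$ at this point lies in $[1.17,2]$, and

$$
K_k/K_k^*\le\sup_\tau\,(Q/p_*)^\gamma(\tau_*/\tau)^2 .
$$

At fixed $\tau$ the expression is monotonic in $\gamma$, so the two end points suffice. Its maximum is below 1.10 for $\gamma=1.17$ (near $\tau=0.66$) and below 1.142 for $\gamma=2$ (near $\tau=1.18$). Thus $K_k\le1.142K_k^*$.

By (14), the attained coefficient is at least $\beta'G_k(z')/\tau_*^2$, where $\beta'=\beta+0.0004$ and $z'=0.6376/\beta'$. Taking $z_0=z'$ in (15), its ratio to $K_k^*$ is at least

$$
(\beta/\beta')^{\gamma'-1}(0.9534)^{\gamma'},\qquad \gamma'=\gamma_k(z').
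$$

For $\beta\ge0.02$ we use $\gamma'\le2$, and the ratio exceeds 0.89. For $0.002\le\beta\le0.02$ we have $\gamma'\le1.35$ and $\beta/\beta'\ge5/6$, and the ratio exceeds 0.879. Finally, $1.142/0.879<1.30$. ∎

For example, with $b=1\%$ the least exposure which gives $\chi^2_{\rm both}=25$ lies between $X=9.1$ and $X=10.4$.

We turn next to shorter baselines. The 2540 km baseline corresponds to $v=\pi/2$, or $\rho L\approx8150$ km gm/cc.

**Result 3.** *Let $b\ge1\%$, and let each cell have a constant density with $v\le\pi/2$. Then $\chi^2_{\rm both}\le1.12X$, for any energies and polarities and any number of baselines.*

*Proof.* It is enough to take $\beta=0.02$. We choose $\delta=h\pi/2$ and show that $f_2\le1.12\tau^2$ in every cell.

If $\Delta\ge10$, then $\tau^2\ge8.5$, and (10) gives $f_2\le g_2(2)<9.24<1.09\tau^2$. Assume from now on that $\Delta\le10$.

We first reduce $f_2$ to a difference of amplitudes. Since $\Omega_\zeta\ge|\Delta-a|$, the two flavour amplitude over any part of the path obeys $|U_{e3}|\le\tau/\max(1,\Omega_\zeta)\le0.521$. For $\Delta\ge5$ it is at most 0.346. With (3) and (4) this gives $\sqrt p\le0.68$, and so $p\le27\beta$.

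For $z\le27$ and $0\le r\le1$,

$$
\ln\frac{1+z}{1+zr^2}\le4\,\frac{1-r}{1+r}.
$$

Both sides vanish at $r=1$, and comparing their derivatives reduces the claim to $zr(1-r)^2\le4$. This holds because $r(1-r)^2\le4/27$. Take the larger of $p,p'$ to be $z\beta$ and the smaller to be $zr^2\beta$. It follows that

$$
f_2\le4D^2,\qquad D=\big|\sqrt p-\sqrt{p'}\big| . \tag{16}
$$

Next we evaluate the amplitudes. We have $(H_0-v)|m\rangle=vs_{13}|3\rangle$. By Duhamel's formula, $\langle e|e^{-iH_0x}|m\rangle$ differs from $c_{13}e^{-ivx}$ by at most $0.521\,vs_{13}x$. Therefore

$$
\big|I-c_{13}e^{-ia}\,\mathrm{sinc}\,a\big|\le0.061+\kappa/2 .
$$

The two remainders in (4) add up to less than $0.55\,\omega^2$. With $w=\omega c_{13}\,\mathrm{sinc}\,a$, Eqs. (2) and (5) now give

$$
\sqrt p=\big|\tau\,\mathrm{sinc}\,\Omega_\zeta-\zeta w\sin\Delta+iw\cos\Delta\big|, \tag{17}
$$

with an error of at most $(0.006+0.00255\Delta)\tau$. The imaginary part is the same for both hierarchies, so

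$$
D/\tau\le\big|\mathrm{sinc}\,\Omega_+-\mathrm{sinc}\,\Omega_--2(w/\tau)\sin\Delta\big|+0.012+0.0051\Delta .
$$

The addition theorem for spherical Bessel functions [14] gives

$$
\mathrm{sinc}\,\Omega_+-\mathrm{sinc}\,\Omega_-=2\sum_{l\ \rm odd}(2l+1)\,j_l(a)\,j_l(\Delta)\,P_l(\cos2\theta_{13}).
$$

We use $|j_l(a)|\le a^l/(2l+1)!!$, together with $|j_3|<1/4$, $P_3(\cos2\theta_{13})<0.754$ and $|j_lP_l|\le1$ for $l\ge5$. The terms with $l\ge3$ then add up to less than 0.013. What remains inside the modulus is

$$
T=C\,j_1(\Delta)-C'\sin\Delta,\qquad 0\le C\le1.412,\qquad 0.169\le C'\le0.1882 .
$$

For $\Delta\le\pi$, we have $-0.1882\le T\le1.412\,j_1(\Delta)-0.169\sin\Delta$. The last function has its maximum near $\Delta=2.5$, where it is below 0.487. For $\Delta\ge\pi$, the formula $j_1=\sin\Delta/\Delta^2-\cos\Delta/\Delta$ gives

$$
|T|\le\big[(1.412/\Delta)^2+0.1882^2\big]^{1/2}.
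$$

In both ranges $|T|+0.0051\Delta\le0.504$. Hence $D\le0.529\tau$, and (16) gives $f_2\le1.12\tau^2$. ∎

The gap is wider at the design point of Ref. [9], which is $a=\pi/4$ and $\Delta=3\pi/4$ in the neutrino mode. There $\tau^2=0.4719$ and $w=0.0582$, while $|U_{e3}|$ is 0.4232 for NH and 0.0057 for IH. The error found above is below 0.0083. Choosing destructive interference for NH and constructive interference for IH gives $\sqrt{p^{\rm NH}}\le0.374$ and $\sqrt{p^{\rm IH}}\ge0.055$. This yields the first row of Table I. The third row is Eq. (11) at $\tau=\pi/2$.

| Configuration | $\chi^2_{\rm NH}/X$ | $\chi^2_{\rm IH}/X$ | $\chi^2_{\rm both}/X$ |
|---|---|---|---|
| 2540 km design point, $\nu$ only | ≤ 0.74 | ≤ 0.40 | ≤ 0.40 |
| Any beams at 2540 km or less | – | – | ≤ 1.12 |
| Complete resonant conversion | ≤ 2.59 | ≤ 2.59 | ≤ 1.69 |
| Point (13), $\nu$ only | ≥ 3.59 | ≥ 1.23 | ≥ 1.23 |
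| Point (13), equal $X$ for $\nu$ and $\bar\nu$ | ≥ 2.415 | ≥ 2.415 | ≥ 2.415 |
| Any experiment | ≤ 4.03 | ≤ 4.03 | ≤ 2.721 |

*Table I. Hierarchy sensitivity per unit exposure, for the least favourable $\delta_{CP}$ and a 1% background.*

Result 2 assumes known normalizations, a single energy and a constant density. We now relax these assumptions one at a time, for $b=1\%$ and equal exposure in the two polarities. In each case the sensitivity stays above the limit of Result 3.

*Normalizations.* Let the fit rescale the signal freely by up to 30% and the background by up to 10%. The first range covers the change of $s_{23}^2$ for $38^\circ\le\theta_{23}\le52^\circ$. By (14),

$$
\chi^2_{\rm both}\ge\frac{f_1(0.658,\,0.0226)+f_1(0.0204,\,0.4646)}{2\tau_*^2}\,X>2.1X .
$$

*Beam width.* Let $\Delta$ lie anywhere within 10% of its value in (13), so that $0.861\le\tau\le1.054$. Then $|\lambda_\pm-q\kappa|\ge5.11$, and (5) gives $|I|\le0.22$. The solar terms change $\sqrt p$ by less than 0.028.

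For $\zeta=+1$ we have $\Omega_+^2\le\tau^2+0.099$, which gives $|U_{e3}|\ge0.982\sin\tau$. Hence $p\ge0.51$ and $p\ge0.61\tau^2$. For $\zeta=-1$ we have $|\Omega_--2\pi|\le0.398$, which gives $|U_{e3}|\le0.063$ and $p\le0.0083$. Therefore $\chi^2_{\rm both}>1.7X$ for any spectrum in this band, taken to be the same for both polarities.

*Density profile.* Let $v(x)=2\pi+d(x)$, with $\int d\,dx=0$ and $\mu=\int|d|\,dx\le0.75$. For comparison, two thirds of the path at 4.63 gm/cc and one third at 3.6 gm/cc, which approximates the mantle, gives $\mu=0.67$. Let $\bar H_0$ be $H_0$ with $d=0$.

For $\zeta=-1$, work in the eigenbasis of $\bar H_0$. The diagonal part of $d|e\rangle\langle e|$ commutes with $\bar H_0$ and integrates to zero. Its off-diagonal part has norm $|d|\tau_*/(2\Omega_-)$. So $|U_{e3}|\le0.011+0.057$.

For $\zeta=+1$, a rephasing of $|e\rangle$ turns $H_0$ into a constant plus $\tau_*(\sigma_x\cos\phi+\sigma_y\sin\phi)$. Here $\phi$ is, up to sign, an integral of $d$, and its constant can be chosen so that $|\phi|\le\mu/4$. The modulus of the $\sigma_x$ component of the evolution matrix is a lower bound on $|U_{e3}|$. Conjugation by $\sigma_x$ shows that this component receives only even orders of the $\sigma_y$ term. Hence

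$$
|U_{e3}|\ge\sin\!\big(\tau_*\cos\tfrac\mu4\big)-\big[\cosh(\tau_*\mu/4)-1\big]\ge0.791 .
$$

To bound $I$, put $W=U(1,x)e^{-iq\kappa x}$ and $|y\rangle=(\bar H_0-q\kappa)^{-1}|m\rangle$. The norm of $|y\rangle$ is at most $1/5.39$, and

$$
W|m\rangle=-i\,\frac{dW}{dx}|y\rangle-d\,W|e\rangle\langle e|y\rangle .
$$

Integration gives $|I|\le(2+\mu)/5.39$, so the solar terms change $\sqrt p$ by less than 0.051. Thus $\sqrt p\ge0.74$ for $\zeta=+1$ and $\sqrt p\le0.12$ for $\zeta=-1$. This gives $\chi^2_{\rm both}>1.6X$ for every such profile.

Finally, we remove the restriction to the appearance channel and to $b>0$. For a choice between two discrete hypotheses, $\sqrt{\chi^2}$ is only an approximate significance [15]. We therefore state this result in terms of error probabilities.

**Result 4.** *Suppose a test identifies the hierarchy with error probability at most $\varepsilon$, for both hierarchies and all $\delta$. Then, even for a background-free detector which identifies all three flavours,*

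$$
X\ge0.75\,\ln\frac1{4\varepsilon}.
$$

*Here the mean count of flavour $\ell$ is taken to be $N_iP_{\mu\ell}$, and the baselines, energies and profiles are arbitrary. In the other direction, counting $\nu_e$ events in a neutrino run at the point (13), with $b=1\%$, achieves $\varepsilon\le e^{-0.261X}$.*

*Proof.* Compare NH at phase $\delta$ with IH at phase $\pi-\delta$. For IH, take the complex conjugate and reverse the sign of $|2\rangle$. The flavour states of the two hypotheses then coincide up to signs. Their Hamiltonians differ only in the signs of $v$ and $\kappa$.

Call the two evolution matrices $S^\pm$. Rephase the $e$ row of $S^-$ so that $S^+_{e3}$ and $S^-_{e3}$ have the same phase. Then

$$
\sum_\ell\Big(\sqrt{P^{\rm NH}_{\mu\ell}}-\sqrt{P^{\rm IH}_{\mu\ell}}\Big)^2\le\big\|(S^+-S^-)|\nu_\mu\rangle\big\|^2 .
$$

The average of the right side over $\delta$ is $(D_2^2+D_3^2)/2$, where $D_k=\|(S^+-S^-)|k\rangle\|$. Since $\|H|2\rangle\|^2=\omega^2+\kappa^2$, we have $D_2^2\le4(\omega^2+\kappa^2)$.

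Put $u_\pm=e^{iH_{33}}S^\pm_{33}$. The argument leading to (3) gives

$$
|u_\pm-1|\le R\equiv\int_0^\Theta\sin\min(t,\pi/2)\,dt .
$$

By symmetry we may assume $|S^+_{e3}|\ge|S^-_{e3}|$. The $e$ component then contributes at most $|S^+_{e3}|^2-|S^-_{e3}|^2$ to $D_3^2$. Using unitarity and $|S^\pm_{23}|\le\omega$,

$$
D_3^2\le2\,\mathrm{Re}\,\bar u_-(u_--u_+)+4\omega^2\le|u_--1|^2+2|u_+-1|+4\omega^2\le R^2+2R+4\omega^2 .
$$

The ratio $(R^2+2R)/\Theta^2$ is largest near $\Theta=1.90$, where it is below 1.226. Therefore $D_2^2+D_3^2\le1.33\tau^2$.

Summing over cells, there is a $\delta$ for which the mean counts $y,y'$ of the two hypotheses satisfy $\sum(\sqrt y-\sqrt{y'})^2\le1.33X$. The Hellinger affinity of the two Poisson distributions is then at least $e^{-1.33X/2}$. The sum of the two error probabilities of any test is at least half the square of the affinity [16]. So $2\varepsilon\ge\frac12e^{-1.33X}$, which is the first claim.

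For the second, (14) shows that the mean count is at least $0.658X/\tau_*^2$ for NH and at most $0.0204X/\tau_*^2$ for IH. Place the threshold at $t=0.18355X/\tau_*^2$. By the Chernoff bound, a Poisson count of mean $y$ falls on the other side of $t$ with probability at most $e^{-f_1(t,y)/2}$. In both cases this is below $e^{-0.261X}$. ∎

A $5\sigma$ error probability, $\varepsilon=2.9\times10^{-7}$, thus requires $X>10$ with any such detector. It is achieved with $X=58$ in the neutrino mode alone. Unlike Results 1 and 2, these two bounds are not close.

We close by comparing with earlier proposals. Refs. [7, 9] fix the baseline by requiring a zero of the leading amplitude for IH and a phase $\pi/2$ for NH. By Eq. (5), the signal per unit exposure is governed by $\mathrm{sinc}\,\Omega_+$ rather than by $\sin\Omega_+$. The NH phase should therefore be as small as possible. In the neutrino mode, the point (13) needs at least 4.8 times less exposure than their design point if NH is true, and at least 3 times less if IH is true.

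Ref. [8] pointed out a second special energy at 2540 km, and DUNE uses a wide band beam at 1300 km [2]. Result 3 covers superbeams of both kinds, and any combination of them. In our event model they need at least $2.415/1.12>2.1$ times the exposure of the point (13) to guarantee the same $\chi^2$.

Ref. [6] takes complete resonant conversion, $\tau=\pi/2$, as the ideal. Table I shows that this needs at least 1.4 times the exposure of the point (13) for the same $\chi^2_{\rm both}$.

Refs. [4, 5] found by simulation that a near-resonant beam at the magic baseline performs very well. Results 1 and 2 show that, for the measured $\theta_{13}$ and a 1% background, no appearance experiment can exceed the ideal form of that design by more than 13%.

## IV. Conclusion

We have derived an upper limit on the hierarchy sensitivity per unit exposure of all $\nu_\mu\to\nu_e$ experiments. It follows from the exact evolution equation and holds for any density profile. A resonant beam at the magic baseline nearly attains it. Together these results fix the least exposure needed to determine the hierarchy independently of $\delta_{CP}$, to within 13% for a 1% background and 30% for any background above 0.1%. The 2540 km baseline misses this optimum by more than a factor two for a 1% background, whatever the spectrum.

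These statements refer to the exposure (7) and to a background proportional to the unoscillated rate. Converting them into years of running requires a simulation of a specific beam and detector, which we have not done. They also leave out the cost of construction, which is substantial for a beam inclined at about $37^\circ$.
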